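\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bj}{\mathbf{j}}

\title{Halfspaces under Heavy Tails:\\Limits for Arbitrary Features and Statistical Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bun and Steinke proved that polynomials cannot approximate the sign function in $L_1$ under any log-superlinear (LSL) distribution, such as the one with density proportional to $\exp(-|t|^{0.99})$. They asked whether other features, or other algorithms, can agnostically learn halfspaces under such distributions. We give two negative answers.

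First, we extend their theorem from polynomials to all feature spaces. For every LSL distribution, a fixed linear space of functions on $\R^n$ needs dimension $2^{\Omega(\sqrt n)}$ to approximate halfspaces whose normal direction carries that distribution. This bound is tight. For regular densities it holds exactly when polynomials fail to be dense, and in the remaining cases dimension $n^{O(1)}$ suffices.

Second, we allow the features and the algorithm to depend on the distribution. For every $\alpha<2$ we construct a distribution on $\R^n$ all of whose one-dimensional projections are, up to scale, the symmetric $\alpha$-stable law. Under it, every feature space and every statistical query algorithm has complexity $n^{(\log n)^{\Omega(1)}}$ at constant excess error. The range of $\alpha$ is optimal, since $\alpha=2$ is the Gaussian case. Whether a known distribution with projections of finite variance can be hard in this sense remains open.
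\end{abstract}

\section{Introduction}

In agnostic learning, an algorithm receives examples $(x,y)\in\R^n\times\{\pm1\}$ and must find a classifier with error at most $\opt+\eps$. Here $\opt$ is the error of the best halfspace $\sgn(v\cdot x-\theta)$, and $\sgn(0)=1$. The standard method is the $L_1$ regression algorithm of Kalai et al.~\cite{KKMS08}. It fits the labels within a \emph{feature space} $\HH$, that is, a finite-dimensional linear space of Borel functions on $\R^n$, and its cost is polynomial in $\dim\HH$. Let $\D$ be the distribution of $x$. We say that $\HH$ \emph{$\eps$-approximates $f$ under $\D$} if some $h\in\HH$ has $\E_{\D}|h-f|\le\eps$. The algorithm succeeds when $\HH$ approximates every halfspace.

Polynomials of degree $O_\eps(1)$ do so under every log-concave distribution \cite{KKMS08}. Bun and Steinke \cite{BS14} showed that this fails for slightly heavier tails. They call a distribution on $\R$ \emph{log-superlinear} (LSL) if its density is at least $C\exp(-|t|^\gamma)$ for some $C>0$ and $\gamma\in(0,1)$. Their main theorem states that, under any LSL distribution, the sign function has positive $L_1$ distance from the polynomials.

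That theorem concerns one choice of features, and its examples are easy to learn by other means. They are thresholds on the line and halfspaces under product distributions, and the latter are always learnable in time $n^{O_\eps(1)}$ \cite{BOW10}. Bun and Steinke therefore asked whether a different feature space, or a different algorithm, can handle LSL distributions. We study this question for features that are fixed in advance, and then for learners that know the distribution.

\subsection{Fixed Feature Spaces}

The space used by Kalai et al.\ serves all log-concave distributions at once. We ask whether any space of comparable dimension does the same for heavier tails.

\subsubsection{Our Results}

We work with a condition weaker than LSL.

\begin{definition}
A nondecreasing function $Q:[0,\infty)\to[0,\infty)$ is \emph{admissible} if
\begin{equation}\label{eq:krein}
\int_0^\infty\frac{Q(t)}{1+t^2}\,dt<\infty .
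\end{equation}
A distribution on $\R$ is \emph{heavy} if it has a density that is at least $e^{-Q(|t|)}$ for some admissible $Q$.
\end{definition}

Every LSL distribution is heavy, and so is a distribution with positive continuous density and tails $\exp(-|t|/\log^2|t|)$. Given a distribution $\mu$ on $\R$ and a unit vector $v\in\R^n$, let $\D_{\mu,v}$ be the distribution of
\[
x=tv+\sqrt{\max(n-t^2,0)}\;\omega ,
\]
where $t\sim\mu$ and $\omega$ is an independent uniform unit vector orthogonal to $v$. Thus $v\cdot x\sim\mu$, and the projections orthogonal to $v$ are sub-Gaussian.

\begin{theorem}\label{thm:fixed}
For every heavy distribution $\mu$ there are $\eps,c>0$ such that the following holds for all large $n$. If a feature space $\eps$-approximates $\sgn(v\cdot x)$ under $\D_{\mu,v}$ for every unit vector $v$, then its dimension is at least $2^{c\sqrt n}$. Conversely, for every constant $\eps>0$, dimension $2^{O(\sqrt n)}$ suffices.
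\end{theorem}

Theorem~\ref{thm:fixed} contains the theorem of Bun and Steinke: a degree-$d$ approximation to $\sgn$ under $\mu$ would give a feature space of dimension at most $(n+1)^d$. Condition \eqref{eq:krein} is also sharp. If $\mu$ has density $e^{-Q(|t|)}$ with $Q(e^u)$ convex in $u$, and the integral diverges, then polynomials of degree $O_\eps(1)$ suffice (Appendix~\ref{app:upper}).

The lower bound persists when \emph{every} projection is nearly equal to one fixed law. Let $w_\gamma$ be the probability density proportional to $\exp(-|t|^\gamma)$.

\begin{corollary}\label{cor:class}
Fix $\gamma\in(0,1)$ and $\Lambda>1$. Consider all distributions on $\R^n$ under which $u\cdot x$ has density between $w_\gamma/\Lambda$ and $\Lambda w_\gamma$ for every unit vector $u$. For every sufficiently small constant $\eps>0$, the least dimension of a feature space that $\eps$-approximates all halfspaces under all of these distributions is $2^{\Theta(\sqrt n)}$.
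\end{corollary}

For $\gamma\ge1$ the same quantity is at most $n^{O_\eps(1)}$.

To prove the lower bounds, we construct a signed density on an interval of length $\Theta(\sqrt n)$. It is dominated by the density of $\mu$, correlates with $\sgn$, and is orthogonal to all polynomials of degree up to $\Omega(\sqrt n)$. Placing it along the direction $v$ gives an operator on the sphere of norm $2^{-\Omega(\sqrt n)}$, and this norm bounds the dimension of any feature space from below.

\subsubsection{Related Work}

The role of \eqref{eq:krein} in polynomial approximation is classical, going back to Stieltjes, Krein and Carleson; see \cite{Car51,Lub07}. Our one-variable construction starts from the classical outer-function example of a density with vanishing moments. On the positive side, Kane, Klivans and Meka \cite{KKM13} treat sub-exponential tails, and Koehler and Wu \cite{KW25} give constructive approximation results under Carleman's condition.

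Klivans and Sherstov \cite{KS10} proved lower bounds for arbitrary features through approximate rank. The work closest to Theorem~\ref{thm:fixed} is that of Daniely, Linial and Shalev-Shwartz \cite{DLS14} on large-margin halfspaces. They lift a one-dimensional distribution to the sphere and analyse it with Legendre polynomials, and we follow that plan. Their distributions have atoms at the margin, and their dimension bounds are exponential in a small power of the inverse margin. Here the projection is any prescribed heavy law, and the exponent is optimal. Our upper bound combines the polynomial kernel method of \cite{SSS11} with a random projection.

\subsection{Learning under a Known Distribution}

The distribution $\D_{\mu,v}$ may reveal $v$, so Theorem~\ref{thm:fixed} does not rule out features that adapt to the distribution. We now give the learner complete knowledge of $\D$.

We also allow any \emph{statistical query} (SQ) algorithm \cite{Kea98}. Such an algorithm submits functions $\phi:\R^n\times\{\pm1\}\to[-1,1]$ and receives $\E\,\phi(x,y)$ up to an additive tolerance. Its computation is unrestricted.

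The LSL condition alone is only a lower bound on the density. It can be met by mixing any hard distribution with a little heavy-tailed noise. To exclude such examples, we prescribe the shape of every projection exactly.

\subsubsection{Our Results}

For $\alpha\in(0,2]$, let $Z_\alpha$ be the symmetric $\alpha$-stable random variable, defined by $\E\, e^{itZ_\alpha}=e^{-|t|^\alpha}$. It is Cauchy for $\alpha=1$ and Gaussian for $\alpha=2$. For $\alpha<2$ its density is smooth and positive, and decays like $|t|^{-1-\alpha}$, so it is LSL. We call a distribution on $\R^n$ \emph{$\alpha$-stable} if, for every $v\ne0$, the projection $v\cdot x$ is distributed as a positive multiple of $Z_\alpha$.

\begin{theorem}\label{thm:known}
For every $\alpha\in(0,2)$ there are $\eps,c>0$ such that, for all large $n$, some $\alpha$-stable distribution $\D$ on $\R^n$ has the following properties with $N=n^{(\log n)^c}$.
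\begin{enumerate}
\item Every feature space that $\eps$-approximates all halfspaces under $\D$ has dimension at least $N$.
\item Every SQ algorithm that agnostically learns halfspaces under $\D$ to error $\opt+\eps$, with probability at least $2/3$, makes more than $N$ queries or uses a tolerance below $1/N$.
\end{enumerate}
The feature space and the algorithm may depend on $\D$.
\end{theorem}

Hence, among stable distributions, dimension $n^{O_\eps(1)}$ is guaranteed to suffice if and only if $\alpha=2$.

The proof uses the fact that an $\alpha$-stable vector can measure the $L_\alpha$ norm of a polynomial by the scale of a projection. For $p<2$, we write the parity of $K$ bits as a product $ab$ of two Boolean functions, each close in $L_p$ to a polynomial of degree $K^{1-\Omega(1)}$. The sum $a+b$ vanishes exactly when the parity is $-1$. This lets a single halfspace detect a parity of degree far above that of the coordinates.

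\subsubsection{Related Work}

Under the Gaussian distribution, the SQ complexity of agnostically learning halfspaces is $n^{\mathrm{poly}(1/\eps)}$ \cite{DKPZ21}, which is polynomial for constant $\eps$. Daniely \cite{Dan16} proved superpolynomial SQ lower bounds without distributional assumptions. He embeds parities into halfspaces using a low-degree polynomial that equals the parity on most inputs, and we borrow the idea of such an embedding. His polynomial is uncontrolled on the remaining inputs, so it gives no tail bound for the projections. The step from orthogonal functions to an SQ lower bound is due to Blum et al.~\cite{BFJ94}.

Our factorisation of parity is related to the heat-smoothing question of Mendel and Naor \cite{MN14} and to Bernstein--Markov inequalities on the cube \cite{EI20}. A counterexample to heat smoothing for $1<p<2$ appears in \cite{HS26}. We claim no priority for the unusual behaviour of degree in $L_p$ below $p=2$. We use it as a tool, and prove the form that we need in full.

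\section{Fixed Feature Spaces}

In this section we prove the lower bounds in Theorem~\ref{thm:fixed} and Corollary~\ref{cor:class}. The upper bounds are in Appendix~\ref{app:upper}. The letter $C$ denotes constants that do not depend on $n$.

\subsection{Background}

We use three standard facts.

\paragraph{Auerbach bases.} Every $N$-dimensional normed space has a basis $e_1,\dots,e_N$ of unit vectors such that $|c_j|\le\|\sum_i c_ie_i\|$ for all coefficients $c_i$ and all $j$.

\paragraph{Outer functions \cite{Koo98}.} For admissible $Q$, the function
\[
O(z)=\exp\left(\frac{i}{\pi}\int_\R\Big(\frac1{s-z}-\frac{s}{1+s^2}\Big)Q(|s|)\,ds\right)
\]
is holomorphic in the upper half-plane and has $|O|\le1$ there. Its boundary values exist almost everywhere and satisfy $|O(s)|=e^{-Q(|s|)}$. Since $Q(|s|)$ is even, $O(-\bar z)=\overline{O(z)}$, and $O(iy)>0$ for $y>0$.

\paragraph{Spherical harmonics \cite{AH12}.} Let $P_j$ be the degree-$j$ Legendre polynomial in dimension $n$, normalised by $P_j(1)=1$. By the Funk--Hecke formula, the average of a degree-$j$ spherical harmonic $Y$ over the unit vectors $\xi$ with $v\cdot\xi=u$ is $P_j(u)Y(v)$. Laplace's formula states that
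\begin{equation}\label{eq:laplace}
P_j(u)=\E\big(u+i\sqrt{1-u^2}\,\omega_1\big)^j ,
\end{equation}
where $\omega$ is a uniform unit vector in $\R^{n-1}$. Also $\Prob[|\omega_1|\ge1/2]\le2e^{-(n-1)/8}$.

\subsection{From Dual Witnesses to Dimension}

Both main theorems use the following lemma. An $L_1$ approximation may be very large on a small set, so the proof first removes one small set that serves the whole feature space.

\begin{lemma}\label{lem:dim}
Let $(\Omega,P)$ and $(V,\pi)$ be probability spaces. Let $k:V\times\Omega\to\R$ be bounded and measurable, with $\E_{v\sim\pi}|k(v,x)|\le1$ for all $x$. Suppose that the operator
\[
(Th)(v)=\E_{x\sim P}[k(v,x)h(x)]
\]
has norm at most $\Delta$ from $L_2(P)$ to $L_2(\pi)$. Let $\eps\in(0,1)$, and suppose that $f_v:\Omega\to\{\pm1\}$ satisfies $(Tf_v)(v)\ge4\eps$ for each $v$. If a linear space $\HH$ contains, for each $v$, a function $h_v$ with
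\[
\E_{x\sim P}\big[(1+|k(v,x)|)\,|h_v(x)-f_v(x)|\big]\le\eps ,
\]
then $\dim\HH\ge\eps\Delta^{-2/3}$.
\end{lemma}

\begin{proof}
We may assume that $\dim\HH$ is finite. Each $h_v$ has norm at most $2$ in $L_1(P)$. Let $e_1,\dots,e_N$ be an Auerbach basis of their span in $L_1(P)$. Then $N\le\dim\HH$, and the coefficients of each $h_v$ are at most $2$ in absolute value.

Let $G=\{\sum_j|e_j|\le N/\eps\}$. Markov's inequality gives $P(G^c)\le\eps$. Moreover $\|\one_Ge_j\|_2^2\le(N/\eps)\|e_j\|_1=N/\eps$. Writing $f_v=\one_G(f_v-h_v)+\one_{G^c}f_v+\one_Gh_v$, we obtain
\[
4\eps\le\eps+\E_x\big[|k(v,x)|\one_{G^c}(x)\big]+2\sum_{j=1}^N|T(\one_Ge_j)(v)| .
\]
Averaging over $v$ gives $4\eps\le2\eps+2N\Delta\sqrt{N/\eps}$, which is the claim.
\end{proof}

\subsection{A Witness in One Variable}

\begin{lemma}\label{lem:witness}
Let $Q$ be admissible. There is $\eps_0\in(0,1)$ such that, for all large $R$, some function $\psi_R$ supported on $(-R,R)$ satisfies:
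\begin{enumerate}
\item $|\psi_R(t)|\le2e^{-Q(|t|)}$ and $\int|\psi_R|\le1$;
\item $\int q\,\psi_R=0$ for every polynomial $q$ of degree at most $R-1$;
\item $\int\sgn(t)\psi_R(t)\,dt\ge4\eps_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first build a function on the whole line whose Fourier transform vanishes on $[-1,1]$. Let
\[
G(z)=\frac{O(z)e^{iz}}{\pi(1-iz)^2},\qquad \varphi(s)=\operatorname{Im}G(s)=\frac{G(s)-G(-s)}{2i}\quad(s\in\R).
\]
Then $\varphi$ is odd and $|\varphi(s)|\le e^{-Q(|s|)}/(\pi(1+s^2))$. For $\xi\ge-1$, the function $G(z)e^{i\xi z}$ is bounded by $|1-iz|^{-2}$ in the upper half-plane. By Cauchy's theorem its integral over $\R$ is zero. Hence
\begin{equation}\label{eq:gap}
\int_\R\varphi(s)e^{i\xi s}\,ds=0\qquad\text{for }|\xi|\le1 .
\end{equation}
Rotating the positive real axis onto the positive imaginary axis gives
\[
I:=\int_\R\sgn(s)\varphi(s)\,ds=2\operatorname{Im}\int_0^\infty G(s)\,ds=2\int_0^\infty G(iy)\,dy>0 .
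\]
In both uses of Cauchy's theorem, one first shifts the contour upwards and then applies dominated convergence.

Next we fold the line onto $(-R,R)$ by the map $s\mapsto R\sin(s/R)$, with $R\ge1$. The preimages of $t$ are $s_j(t)=j\pi R+(-1)^jR\arcsin(t/R)$ for $j\in\mathbb Z$. Set
\[
\psi_R(t)=\sum_{j\in\mathbb Z}(-1)^j\varphi(s_j(t)),\qquad |t|<R .
\]
A change of variables shows that, for every bounded measurable $q$ on $[-R,R]$,
\begin{equation}\label{eq:fold}
\int q(t)\psi_R(t)\,dt=\int_\R q\big(R\sin(s/R)\big)\cos(s/R)\,\varphi(s)\,ds .
\end{equation}

In particular $\int|\psi_R|\le\int|\varphi|\le1$. We have $|s_j(t)|\ge\max(|t|,|j|)$ and $Q$ is nondecreasing, so
\[
|\psi_R(t)|\le e^{-Q(|t|)}\sum_j\frac1{\pi(1+j^2)}\le2e^{-Q(|t|)} .
\]
If $q$ is a polynomial of degree at most $R-1$, then $q(R\sin(s/R))\cos(s/R)$ is a trigonometric polynomial with frequencies in $[-1,1]$. Thus \eqref{eq:gap} gives the second claim. Finally, for $q=\sgn$, the right side of \eqref{eq:fold} tends to $I$ as $R\to\infty$, by dominated convergence. We take $\eps_0=I/8$.
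\end{proof}

\subsection{Lifting the Witness to the Sphere}

Let $P$ be the uniform distribution on the sphere of radius $\sqrt n$ in $\R^n$, and let $\pi$ be uniform on unit vectors. Under $P$, the projection $v\cdot x$ has a density $\rho_n(t)$ proportional to $(1-t^2/n)^{(n-3)/2}$, and $\rho_n(t)\le Ce^{-t^2/4}$ for large $n$. Put
\[
R=\sqrt n/4,\qquad k(v,x)=\frac{\psi_R(v\cdot x)}{\rho_n(v\cdot x)},\qquad f_v(x)=\sgn(v\cdot x),
\]
with $k(v,x)=0$ when $|v\cdot x|\ge R$. Let $\nu_v$ be the measure $(1+|k(v,\cdot)|)P$. Its total mass lies in $[1,2]$.

\begin{proposition}\label{prop:sphere}
For large $n$, if $\HH$ contains for each unit vector $v$ a function $h_v$ with $\int|h_v-f_v|\,d\nu_v\le\eps_0$, then $\dim\HH\ge\eps_0\,2^{2\sqrt n/27}$.
\end{proposition}

\begin{proof}
We check the hypotheses of Lemma~\ref{lem:dim}. By rotation invariance, $\E_v|k(v,x)|=\int|\psi_R|\le1$. Also $(Tf_v)(v)=\int\sgn\cdot\,\psi_R\ge4\eps_0$.

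Identify the two spheres by scaling. By the Funk--Hecke formula, $T$ multiplies spherical harmonics of degree $j$ by
\[
\Delta_j=\int\psi_R(t)P_j(t/\sqrt n)\,dt .
\]
This is zero for $j\le R-1$. In \eqref{eq:laplace}, the number $u+i\sqrt{1-u^2}\,\omega_1$ always has modulus at most $1$. Its modulus is at most $2^{-1/2}$ when $|u|\le1/4$ and $|\omega_1|<1/2$. Therefore, for $j>R-1$ and large $n$,
\[
|\Delta_j|\le2^{-j/2}+2e^{-(n-1)/8}\le2^{-\sqrt n/9}.
\]
So $T$ has norm at most $2^{-\sqrt n/9}$, and Lemma~\ref{lem:dim} applies.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:fixed}]
Let $\mu$ have density at least $e^{-Q(|t|)}$. Since $Q$ is nondecreasing,
\[
\frac{Q(t)}{1+t}=\int_t^\infty\frac{Q(t)}{(1+s)^2}\,ds\le\int_0^\infty\frac{Q(s)}{1+s^2}\,ds .
\]
Thus $Q(t)\le C(1+t)$, and so $\rho_n(t)+|\psi_R(t)|\le Ce^{-Q(|t|)}$. The left side is the density of $v\cdot x$ under $\nu_v$. Given $v\cdot x=t\in(-\sqrt n,\sqrt n)$, the conditional distributions of $x$ under $\nu_v$ and under $\D_{\mu,v}$ coincide. Hence $\nu_v\le C\,\D_{\mu,v}$, and Proposition~\ref{prop:sphere} applies with $\eps=\eps_0/C$.
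\end{proof}

\begin{proof}[Proof of the lower bound in Corollary~\ref{cor:class}]
Take $Q(t)=t^\gamma$. We claim that, under $\nu_v$, every unit projection has density at most $Ce^{-|s|^\gamma}$. This is clear for the summand $P$.

Under the other summand, $x=tv+\sqrt{n-t^2}\,\omega$, where $t$ has density $|\psi_R(t)|\le2e^{-|t|^\gamma}$ on $(-R,R)$. Up to sign, a unit projection has the form
\[
s=at+bY\sqrt{1-t^2/n},\qquad a,b\ge0,\quad a^2+b^2=1 .
\]
Here $Y$ is independent of $t$, satisfies $|Y|\le\sqrt n$, and has density at most $Ce^{-y^2/4}$. Note that $|s|^\gamma\le(a|t|)^\gamma+|Y|^\gamma$.

If $a\ge1/2$, then $\partial s/\partial t\ge1/2-1/\sqrt{15}>1/5$. Conditioning on $Y$, the density of $s$ is at most $10e^{-|s|^\gamma}\,\E\, e^{|Y|^\gamma}\le Ce^{-|s|^\gamma}$.

If $a<1/2$, then $\partial s/\partial Y>4/5$. Conditioning on $t$ and using $e^{-y^2/4}\le Ce^{-|y|^\gamma}$, the density of $s$ is at most
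\[
Ce^{-|s|^\gamma}\int_\R e^{(|t|/2)^\gamma-|t|^\gamma}\,dt\le Ce^{-|s|^\gamma}.
\]
This proves the claim.

The function $r\mapsto\exp(-r^{\gamma/2})$ is completely monotone. By Bernstein's theorem, $w_\gamma$ is therefore a mixture of centred Gaussian densities. The same mixture of spherical Gaussians is a distribution $\D_0$ on $\R^n$ whose unit projections all have density $w_\gamma$. For a small constant $\eta>0$, the distribution $(1-\eta)\D_0+\eta\,\nu_v/\nu_v(\R^n)$ belongs to the class in the corollary. It dominates $(\eta/2)\nu_v$, so Proposition~\ref{prop:sphere} applies whenever $\eps\le\eta\eps_0/2$.
\end{proof}

\section{Learning under a Known Distribution}

We prove Theorem~\ref{thm:known} in three steps.
\begin{itemize}
\item[\S\ref{sec:gadget}] We write the parity of $M$ bits as a product of two Boolean functions, each close in $L_p$ to a polynomial of degree slightly below $M/2$.
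\item[\S\ref{sec:amplify}] We amplify this saving, obtaining degree $K^{1-\Omega(1)}$ for the parity of $K$ bits.
\item[\S\ref{sec:stable}] We turn the polynomials into projections of a stable vector. The resulting halfspaces correlate with many pairwise orthogonal functions.
\end{itemize}
Throughout, $p\in[1,2)$ is fixed, norms on a cube are taken under the uniform distribution, and $\chi$ denotes the product of the input variables.

\subsection{A Small Saving in Degree}\label{sec:gadget}

Let $\kappa=(2-p)/32$ and $s=1/2-\kappa$. For odd $M$ and $y\in\{\pm1\}^M$, define
\[
g(y)=\sqrt2\,\sin\Big(\frac\pi4\sum_{j=1}^My_j\Big).
\]
The sum is odd, so $g$ takes values in $\{\pm1\}$.

\begin{lemma}\label{lem:gadget}
There is $\beta>0$ such that, for all large odd $M$, each of $g$ and $\chi g$ is within $e^{-\beta M}$ in $L_p$ of a real polynomial of degree at most $sM$.
\end{lemma}

\begin{proof}
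For $z\in\mathbb C$ let $F_z(y)=\prod_j(1+zy_j)$, and put $U=2^{-M/2}F_i=\exp(\frac{i\pi}4\sum_jy_j)$. Then $\chi U=i^M\overline U$, so
\[
g=\sqrt2\operatorname{Im}U,\qquad \chi g=\sqrt2\operatorname{Im}(i^M\overline U).
\]
It suffices to approximate $U$ by a complex polynomial of degree $d=\lfloor sM\rfloor$, with exponentially small error.

For $r>1$, consider
\[
J=\frac{2^{-M/2}}{2\pi i}\oint_{|z|=r}F_z\cdot\Big(\frac{1+\kappa z^2}{1-\kappa}\Big)^M\Big(\frac iz\Big)^{d+1}\frac{dz}{z-i}.
\]
The pole at $i$ contributes $U$. The pole at $0$ contributes a linear combination of the coefficients of $z^0,\dots,z^d$ in $F_z$, which is a polynomial in $y$ of degree at most $d$. So it is enough to bound $\|J\|_p$. By independence, $\|F_z\|_p=\|1+zy_1\|_p^M$, and hence
\[
\|J\|_p\le\frac r{r-1}\max_{|z|=r}\Psi(z)^M,\qquad
\Psi(z)=\frac{\|1+zy_1\|_p}{\sqrt2}\cdot\frac{|1+\kappa z^2|}{1-\kappa}\cdot|z|^{-s}.
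\]

We first bound $\Psi$ on the unit circle. Let $|z|=1$ and $t=\operatorname{Re}z$. Since $0<p/2<1$, the binomial coefficients $\binom{p/2}{2j}$ are negative for all $j\ge1$. Therefore
\[
\frac{\|1+zy_1\|_p}{\sqrt2}=\Big(\frac{(1+t)^{p/2}+(1-t)^{p/2}}2\Big)^{1/p}
\le\Big(1-\frac{p(2-p)}8t^2\Big)^{1/p}\le e^{-4\kappa t^2}.
\]
Also
\[
\frac{|1+\kappa z^2|}{1-\kappa}=\Big(1+\frac{4\kappa t^2}{(1-\kappa)^2}\Big)^{1/2}\le e^{3\kappa t^2}.
\]
Thus $\Psi\le1$ on the unit circle, with equality only at $z=\pm i$.

Near these two points $\Psi$ is smooth. At both of them, the outward radial derivative of $\log\Psi$ is
\[
\frac{d}{dr}\Big[\tfrac12\log(1+r^2)+\log(1-\kappa r^2)-s\log r\Big]_{r=1}=\kappa-\frac{2\kappa}{1-\kappa}<0 .
\]
The radial derivative is therefore negative in a neighbourhood of $\pm i$, while on the rest of the circle $\Psi$ is bounded away from $1$. It follows that $\max_{|z|=r}\Psi(z)<1$ for some $r>1$ that does not depend on $M$.
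\end{proof}

\subsection{Amplification}\label{sec:amplify}

\begin{proposition}\label{prop:split}
For every $\delta>0$ there are an integer $M\ge3$ and $c_1\in(0,1)$ with the following property. For every $K=M^k$ there are functions $a,b:\{\pm1\}^K\to\{\pm1\}$ with $ab=\chi$, and real polynomials $A,B$ of degree at most $K^{1-c_1}$, such that $\|A-a\|_p\le\delta$ and $\|B-b\|_p\le\delta$.
\end{proposition}

The construction is recursive. The two approximations in Lemma~\ref{lem:gadget} will act as a coin whose bias we may point in either direction, and repeated tosses amplify the bias. Define
\[
\lambda=\sqrt{\frac{1-s}s},\qquad \rho_0=\frac{1-s}\lambda+s\lambda=2\sqrt{s(1-s)}<1,\qquad \rho=\frac{1+\rho_0}2,\qquad \tau=\rho-\rho_0 .
\]
Since $15/32\le s<1/2$, we have $1<\lambda<1.07$ and $0.99<\rho<1$.

Our functions will depend on input variables and on auxiliary random signs. Degrees count only the input variables, and norms average over both. To keep errors from accumulating, we carry a whole sequence of approximations.

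\begin{definition}
Fix $\delta>0$. A function $f$ is \emph{$D$-cheap} if it is a finite sum $f_0+f_1+\cdots$ in which $f_j$ has degree at most $(j+1)D$ and $\sum_{j\ge1}2^j\|f_j\|_p\le\delta$.
\end{definition}

In this case $\|f-f_0\|_p\le\delta/2$.

Let $w,w'$ be $\pm1$-valued functions on the same cube. Take $M$ independent copies of that cube, and write $w_i,w_i'$ for the functions on the $i$th copy. With new auxiliary signs $\sigma_1,\dots,\sigma_M$, define
\[
w\star w'=g(\sigma_1w_1w_1',\dots,\sigma_Mw_Mw_M')\prod_{i=1}^Mw_i .
\]

\begin{lemma}\label{lem:step}
For every sufficiently small $\delta>0$ there is an odd $M\ge3$ such that the following holds for all $D>0$. If one of $w,w'$ is $(D/\lambda)$-cheap and the other is $\lambda D$-cheap, then $w\star w'$ is $\rho MD$-cheap.
\end{lemma}

\begin{proof}
Let $G(y)=\sum_{T\subseteq[M]}G_T\prod_{i\in T}y_i$ be a real polynomial. For a pair of real functions $\phi_i,\phi_i'$ on each copy, set
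\[
G[\phi]=\sum_TG_T\prod_{i\in T}\sigma_i\phi_i'\prod_{i\notin T}\phi_i .
\]
This is linear in $G$ and in each pair $(\phi_i,\phi_i')$. For $G=g$ and the pairs $(w_i,w_i')$, it equals $w\star w'$.

Fix the points in the $M$ copies. Then $G[\phi]$, as a function of $\sigma$, is obtained from $G(\sigma)$ by applying the operators
\[
\tfrac12(\phi_i+\phi_i')\,\mathrm{Id}+\tfrac12(\phi_i-\phi_i')\,\mathrm{Flip}_i ,
\]
where $\mathrm{Flip}_i$ negates $\sigma_i$. The $i$th operator has norm at most $\max(|\phi_i|,|\phi_i'|)$ on $L_p$. Averaging over the independent copies gives
\begin{equation}\label{eq:mult}
\|G[\phi]\|_p\le\|G\|_p\prod_{i=1}^M\big\|\max(|\phi_i|,|\phi_i'|)\big\|_p .
\end{equation}

Suppose first that $w=\sum_jf_j$ is $(D/\lambda)$-cheap and $w'=\sum_jf_j'$ is $\lambda D$-cheap. Put $m_j=\|\max(|f_j|,|f_j'|)\|_p$. Since $|w|=|w'|=1$, we have $m_0\le1+\delta$, and so
\begin{equation}\label{eq:mass}
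\sum_{j\ge0}2^jm_j\le1+3\delta\le e^{3\delta}.
\end{equation}
By Lemma~\ref{lem:gadget}, $g=H+E$ with $\deg H\le sM$, $\|H\|_p\le2$ and $\|E\|_p\le e^{-\beta M}$. For $\bj=(j_1,\dots,j_M)$, write $|\bj|=\sum_ij_i$, and let $G[\bj]$ denote the expression above with the pair $(f_{j_i},f_{j_i}')$ on the $i$th copy. Then
\[
w\star w'=\sum_{\bj}\big(H[\bj]+E[\bj]\big).
\]
Each monomial of $H$ uses the primed function on at most $sM$ copies. Hence
\[
\deg H[\bj]\le(\rho_0M+\lambda|\bj|)D,\qquad \deg E[\bj]\le\lambda(M+|\bj|)D .
\]

Assign each term to the least index $\ell\ge0$ for which its degree bound is at most $(\ell+1)\rho MD$. For $M\ge3$, every term has $\ell\le2+|\bj|/2$. Moreover, $H[\bj]$ has $\ell=0$ unless $|\bj|>\tau M/\lambda$. By \eqref{eq:mult} and \eqref{eq:mass}, the sum of $2^\ell\|\cdot\|_p$ over the terms with $\ell\ge1$ is at most
\[
8\sum_{|\bj|>\tau M/\lambda}2^{|\bj|/2}\prod_im_{j_i}+4e^{-\beta M}\sum_{\bj}2^{|\bj|/2}\prod_im_{j_i}
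\le\big(8\cdot2^{-\tau M/(2\lambda)}+4e^{-\beta M}\big)e^{3\delta M}.
\]
If $3\delta<\min(\beta,\tau\ln2/(2\lambda))$, this is at most $\delta$ for all large $M$. Grouping the terms by $\ell$ shows that $w\star w'$ is $\rho MD$-cheap.

In the other case, use the identity
\[
w\star w'=\Big(\prod_i\sigma_i\Big)\cdot(\chi g)(\sigma_1w_1w_1',\dots,\sigma_Mw_Mw_M')\prod_iw_i' .
\]
The first factor changes neither degrees nor norms. The same argument now applies with $\chi g$ in place of $g$, and with $w$ and $w'$ exchanged.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:split}]
We may assume that $\delta$ is small. Take $M$ from Lemma~\ref{lem:step}. For $k\ge0$ and $\ell\in\mathbb Z$, define a $\pm1$-valued function $a_{k,\ell}$ of $M^k$ input variables and some auxiliary signs by
\[
a_{0,\ell}(u)=\begin{cases}1&\text{if }\ell>0,\\ u&\text{if }\ell\le0,\end{cases}
\qquad a_{k+1,\ell}=a_{k,\ell+1}\star a_{k,\ell-1}.
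\]
For each $k$, these functions are all defined on the same cube. Let $b_{k,\ell}=\chi\,a_{k,\ell}$. Multiplying both $w$ and $w'$ by the parity of their inputs leaves $ww'$ unchanged, and so multiplies $w\star w'$ by the parity of all its inputs. Thus $b_{k+1,\ell}=b_{k,\ell+1}\star b_{k,\ell-1}$ as well.

We claim that
\[
a_{k,\ell}\text{ is }(\rho M)^k\lambda^{-\ell}\text{-cheap}\qquad\text{and}\qquad b_{k,\ell}\text{ is }(\rho M)^k\lambda^{\ell}\text{-cheap}.
\]
For $k=0$, each function either is constant or has degree $1$, and in the latter case the stated parameter is at least $1$. The inductive step is Lemma~\ref{lem:step}, whose first case handles $a$ and whose second case handles $b$.

Take $\ell=0$ and define $c_1$ by $\rho=M^{-c_1}$, so that $(\rho M)^k=K^{1-c_1}$. Let $A$ and $B$ be the zeroth terms in the decompositions of $a=a_{k,0}$ and $b=b_{k,0}$. Then $\|A-a\|_p^p+\|B-b\|_p^p\le2(\delta/2)^p\le\delta^p$. Fix the auxiliary signs to values for which this sum is at most its average.
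\end{proof}

\subsection{The Stable Distribution}\label{sec:stable}

Fix $\alpha\in(0,2)$, let $p=\max(\alpha,1)$, and write $Z=Z_\alpha$. We use three standard properties \cite{ST94}. The density of $Z$ is bounded. For $t\ge1$, the probability $\Prob[|Z|>t]$ is within constant factors of $t^{-\alpha}$. For independent copies $Z_j$, the sum $\sum_jc_jZ_j$ is distributed as $(\sum_j|c_j|^\alpha)^{1/\alpha}Z$.

\paragraph{Constants.} Choose $\theta\ge1$ with $\Prob[|Z|\ge\theta]\le1/10$. Then choose $L\ge2\theta$ and $c_0>0$ such that
\begin{equation}\label{eq:L}
c_0\le2^m\,\Prob\big[|Z|>2^{m/\alpha}L\big]\le1/10\qquad\text{for all }m\ge0 .
\end{equation}
Put $\eps_1=0.06\,c_0$. Finally, choose $\delta>0$ so small that
\begin{equation}\label{eq:delta}
\Prob\big[|Z|\ge\delta^{-1/2}\big]+\Prob\big[|2^{-1/\alpha}Z-\theta|\le\delta^{1/2}\big]\le\eps_1/2 ,
\end{equation}
and take $M$ and $c_1$ from Proposition~\ref{prop:split}. All these constants depend only on $\alpha$.

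\paragraph{The distribution.} Given a large $n$, let $K$ be the largest power of $M$ with $(K^2+1)^{K^{1-c_1}}\le n$, and set $m=K^2$. For each $u\in\{\pm1\}^m$, let $\xi_u$ be an independent copy of $2^{-m/\alpha}Z$. Write $\chi_T(u)=\prod_{i\in T}u_i$. The vector $x$ has the coordinates
\[
x_T=\sum_{u\in\{\pm1\}^m}\xi_u\,\chi_T(u),\qquad T\subseteq[m],\quad |T|\le K^{1-c_1}.
\]
There are at most $n$ of them, and we fill the remaining coordinates with independent copies of $Z$. Let $\D$ be the distribution of $x$.

The linear forms in the coordinates $x_T$ are exactly the sums $\sum_u\xi_uq(u)$, where $q$ is a multilinear polynomial of degree at most $K^{1-c_1}$. Such a sum is distributed as $\|q\|_\alpha Z$, and $\|q\|_\alpha>0$ if $q\ne0$. Hence $\D$ is $\alpha$-stable.

\paragraph{The halfspaces and their witnesses.} Let $V$ be the family of $K$-element subsets of $[m]$. Take $a,b,A,B$ from Proposition~\ref{prop:split}. For $S\in V$, define
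\[
X_S=\sum_u\xi_u\,\frac{A(u_S)+B(u_S)}2,\qquad f_S=\sgn(X_S-\theta),
\]
where $u_S$ is the restriction of $u$ to $S$. Then $f_S$ is a halfspace in $x$.

Let $E_u$ be the event that $|\xi_u|>L$ while $|\xi_{u'}|\le L$ for all $u'\ne u$. Set
\[
k_S=\sum_u\chi_S(u)\,\one_{E_u}.
\]
The events $E_u$ are disjoint and equally likely. It follows that $|k_S|\le1$, that $\E\, k_S=0$, and that the $k_S$ are pairwise orthogonal. By Bessel's inequality, every square-integrable $h$ satisfies
\begin{equation}\label{eq:bessel}
\sum_{S\in V}\big(\E[k_Sh]\big)^2\le\E\, h^2 .
\end{equation}

\begin{lemma}\label{lem:corr}
For every $S\in V$, we have $\E[k_Sf_S]\ge4\eps_1$.
\end{lemma}

\begin{proof}
Let $r(u)=(a(u_S)+b(u_S))/2$ and $Y=\sum_u\xi_ur(u)$. Since $ab=\chi$, we have $|r(u)|=1$ when $\chi_S(u)=1$, and $r(u)=0$ otherwise. So $Y$ is distributed as $2^{-1/\alpha}Z$. Since $\alpha\le p$, the difference $X_S-Y$ is distributed as $Z$ times a constant in $[0,\delta]$. The signs of $X_S-\theta$ and $Y-\theta$ agree unless $|X_S-Y|\ge\delta^{1/2}$ or $|Y-\theta|\le\delta^{1/2}$. Thus \eqref{eq:delta} gives
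\[
\E|f_S-\sgn(Y-\theta)|\le\eps_1 .
\]

Fix $u$, and put $\eta=\Prob[|\xi_u|>L]$ and $W=Y-\xi_ur(u)$. The variable $W$ depends only on the other $\xi_{u'}$, and is distributed as $Z$ times a constant in $[0,1]$. Hence $\Prob[|W|\ge\theta]\le1/10$.

Suppose that $\chi_S(u)=1$. The event $E_u\cap\{Y\ge\theta\}$ occurs whenever $\xi_ur(u)>L$, $|W|<\theta$, and no other $|\xi_{u'}|$ exceeds $L$. By independence and \eqref{eq:L}, its probability is at least $(\eta/2)(1-\frac1{10}-\frac1{10})=0.4\,\eta$.

Suppose instead that $\chi_S(u)=-1$. Then $Y=W$, so the same event has probability at most $0.1\,\eta$.

Each case covers half of the points $u$. Using $\E\,k_S=0$, we conclude that
\[
\E[k_S\sgn(Y-\theta)]=2\,\E\big[k_S\one_{\{Y\ge\theta\}}\big]\ge0.3\cdot2^m\eta\ge0.3\,c_0=5\eps_1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:known}]
By the maximality of $K$, we have $\log n=O(K^{1-c_1}\log K)$. In particular $K\ge\log n$ for large $n$. Since $|V|=\binom{K^2}K\ge K^K$,
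\[
\log|V|\ge K\log K=\Omega(K^{c_1}\log n)=\Omega\big((\log n)^{1+c_1}\big).
\]
Take $c=c_1/2$ and $\eps=\eps_1/2$. Then $|V|\ge N^4$ for large $n$.

For the first claim, apply Lemma~\ref{lem:dim} on the probability space carrying all the variables above, with $k(S,\cdot)=k_S$ and with $\pi$ uniform on $V$. By \eqref{eq:bessel} we may take $\Delta=|V|^{-1/2}$. Since $1+|k_S|\le2$, an $\eps$-approximation to $f_S$ meets the hypothesis of the lemma with parameter $\eps_1$. The dimension is therefore at least $\eps_1|V|^{1/3}\ge N$.

For the second claim, fix $S\in V$ and draw the label $y\in\{\pm1\}$ with conditional mean $k_S$, given all the variables above. The distribution of $x$ is still $\D$. A classifier $h$ has error $(1-\E[k_Sh])/2$, so Lemma~\ref{lem:corr} gives $\opt\le1/2-2\eps_1$. A successful learner must therefore output $h$ with $\E[k_Sh]\ge2\eps_1$.

Consider an algorithm that makes at most $N$ queries, each of tolerance at least $1/N$, and fix its random choices. Write each query as $\phi_0(x)+y\phi_1(x)$, where $|\phi_1|\le1$. Its true value is $\E\,\phi_0+\E[k_S\phi_1]$. Let the oracle answer $\E\,\phi_0$ whenever this is within the tolerance.

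Follow the run in which every answer is $\E\,\phi_0$. This run does not depend on $S$. By \eqref{eq:bessel}, each of its answers is valid for all but $N^2$ sets $S$, and its output is successful for at most $(2\eps_1)^{-2}$ sets. So the algorithm succeeds for at most $N^3+(2\eps_1)^{-2}=o(|V|)$ sets $S$. Averaging over its random choices, there is an $S$ for which its success probability is $o(1)$.
\end{proof}

\section{Further Work}

The main case that we leave open is a known distribution with projections of finite variance. Can the conclusion of Theorem~\ref{thm:known} hold when every unit projection has density comparable to $w_\gamma$, for some $\gamma<1$? Corollary~\ref{cor:class} shows that an efficient feature space for such distributions would have to depend on the distribution, but we do not rule one out. Our construction cannot reach this case, because Proposition~\ref{prop:split} is false for $p=2$. Indeed, $AB$ would then be close to $\chi$ in $L_1$, although it is orthogonal to $\chi$.

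We also do not know the true complexity under stable distributions. Can the quasi-polynomial bound of Theorem~\ref{thm:known} be raised to $\exp(n^{\Omega(1)})$?

\appendix
\section{Upper Bounds for Fixed Feature Spaces}\label{app:upper}

The upper bounds use known techniques. We include the proofs to show that Theorem~\ref{thm:fixed} and Corollary~\ref{cor:class} are tight.

\begin{lemma}\label{lem:upper}
For every $\delta\in(0,1)$ there is a feature space of dimension $2^{O_\delta(\sqrt n)}$ with the following property. For every unit vector $v$ and every $\theta\in\R$, it contains a function $h$ with $|h|\le2$ such that $|h(x)-\sgn(v\cdot x-\theta)|\le\delta$ whenever $\|x\|\le\sqrt n/\delta$ and $|v\cdot x-\theta|\ge\delta$.
\end{lemma}

\begin{proof}
Let $r=\sqrt n/\delta$ and $\eta=\delta/(2r)$. If $|\theta|>r$, a constant function works. Otherwise, for $\|x\|\le r$, the vectors $(v,-\theta/r)/\sqrt2$ and $(x/r,1)/\sqrt2$ lie in the unit ball of $\R^{n+1}$. Their inner product is $(v\cdot x-\theta)/(2r)$. Round them to points $v',x'$ of an $(\eta/4)$-net $\mathcal N$ of that ball, with $\log|\mathcal N|=O(n\log(1/\eta))$. If $|v\cdot x-\theta|\ge\delta$, then $v'\cdot x'$ has the same sign as $v\cdot x-\theta$, and absolute value at least $\eta/2$.

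By Jackson's theorem, some polynomial $q(t)=\sum_jq_jt^j$ of degree $d=O(1/(\eta\delta))=O_\delta(\sqrt n)$ is within $\delta/2$ of $\max(-1,\min(1,2t/\eta))$ on $[-1,1]$. Since $q$ is bounded on this interval, $\Sigma:=\sum_j|q_j|=2^{O(d)}$. We have
\[
q(v'\cdot x')=\Big\langle\bigoplus_j\sgn(q_j)\sqrt{|q_j|}\,v'^{\otimes j},\ \bigoplus_j\sqrt{|q_j|}\,x'^{\otimes j}\Big\rangle ,
\]
and both vectors have squared norm at most $\Sigma$. By the Johnson--Lindenstrauss lemma \cite{JL84}, a linear map into dimension $O(\Sigma^2\delta^{-2}\log|\mathcal N|)$ preserves all these inner products to within $\delta/2$. As features, take the constant function and the coordinates of the image of the second vector, with the latter set to zero when $\|x\|>r$.
\end{proof}

The $L_1$ error of $h$ is at most
\[
\delta+3\,\Prob[\|x\|>\sqrt n/\delta]+3\,\Prob[|v\cdot x-\theta|<\delta].
\]
This tends to zero with $\delta$, uniformly in $n$, in both of our settings. In Theorem~\ref{thm:fixed}, we have $\|x\|=\max(\sqrt n,|t|)$ and $\theta=0$, and $\mu$ has no atoms. In Corollary~\ref{cor:class}, we have $\E\|x\|^2=O(n)$, and the projections have uniformly bounded densities. This proves both upper bounds.

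Finally, we show that condition \eqref{eq:krein} is sharp. Let $w(t)=e^{-Q(|t|)}$, where $Q$ is continuous and nondecreasing, $Q(e^u)$ is convex, and the integral in \eqref{eq:krein} diverges. Carleson's theorem \cite{Car51,Lub07} states that, for such $Q$, every continuous compactly supported $f$ satisfies $\inf_q\|(f-q)w\|_\infty=0$, where $q$ ranges over polynomials. We apply it to $Q/2$. Convexity and divergence imply $Q(t)/\log t\to\infty$, so $w^{1/2}$ is integrable. The inequality
\[
\int|f-q|\,w\le\|(f-q)w^{1/2}\|_\infty\int w^{1/2}
\]
then shows that polynomials are dense in $L_1(w)$.

The functions $\sgn(t-\theta)$, together with the constants $\pm1$, form a compact subset of $L_1(w)$. So for each $\eps$, a single degree suffices to approximate all of them. Consequently, polynomials of degree $O_\eps(1)$ in $n$ variables $\eps$-approximate $\sgn(v\cdot x-\theta)$ whenever $v\cdot x$ has density at most a fixed multiple of $w$. This includes $w_\gamma$ for every $\gamma\ge1$.

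\end{document}
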